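\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb{C}} \nc{\PP}{\mathbb{P}} \nc{\QQ}{\mathbb{Q}} \nc{\ZZ}{\mathbb{Z}} \nc{\TT}{\mathbb{T}}
\nc{\CE}{\mathcal{E}} \nc{\CF}{\mathcal{F}} \nc{\CO}{\mathcal{O}} \nc{\CQ}{\mathcal{Q}}
\nc{\CS}{\mathcal{S}} \nc{\CU}{\mathcal{U}}
\nc{\Gr}{\mathsf{Gr}} \nc{\OGr}{\mathsf{OGr}} \nc{\SL}{\mathsf{SL}} \nc{\SO}{\mathsf{SO}}
\nc{\Bl}{\mathsf{Bl}} \nc{\Van}{\mathsf{Van}}
\nc{\Pic}{\mathop{\mathsf{Pic}}\nolimits}
\nc{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\nc{\rk}{\mathop{\mathsf{rk}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On Picard numbers of K\"uchle manifolds of arbitrary dimension}
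\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the zero locus of a very general section of a globally generated equivariant vector bundle on a Grassmannian has Picard number greater than 1, in every dimension $d\ge2$ and with no assumption on the canonical class. For $d\ge3$ a connected zero locus with this property inherits its Picard group from one of the following: the orthogonal Grassmannian $\OGr(k,2k+2)$, a variety of linear spaces on an intersection of two quadrics, $(\PP^1)^k$, $\PP^2\times\PP^2$, or the blowup of $\PP^5$ in the Veronese surface. For $d=2$ the only further examples are del Pezzo surfaces and two families of K3 surfaces with Picard number 8.
\end{abstract}

\maketitle

\section{Introduction}

The Fano fourfolds of index 1 cut out in Grassmannians by sections of equivariant vector bundles were listed by K\"uchle~\cite{Kuchle}. Four of his families, (b4), (b9), (c7) and (d3), have Picard number greater than 1, and Kuznetsov~\cite{Kuz15} explained their geometry. His main result identifies a fourfold of type (c7) with a hyperplane section of the blowup of $\PP^5$ in the Veronese surface. In this paper we find the zero loci with Picard number greater than 1 in all dimensions, Fano or not.

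We work over $\CC$. Let $G=\Gr(k,V)$ with $\dim V=n=k+l$, and let $\CU$ and $\CQ$ be the tautological subbundle and quotient bundle. Let $\CE$ be a globally generated $\SL(V)$-equivariant vector bundle with
\[
d:=kl-\rk\CE\ge2,
\]
and let $X\subset G$ be the zero locus of a general section of $\CE$. By \emph{duality} we mean the isomorphism $\Gr(k,V)\cong\Gr(l,V^\vee)$, which exchanges $\CU^\vee$ and $\CQ$. We call $\CE$ \emph{reduced} if it has no summands $\CO$, $\CU^\vee$, $\CQ$, no summands $S^2\CU^\vee$, $\Lambda^2\CU^\vee$ when $k>l$, and no summands $S^2\CQ$, $\Lambda^2\CQ$ when $l>k$. This is K\"uchle's normalization. Every nonempty $X$ comes from a reduced bundle (Lemma~\ref{reduced}).

The answer is given by the following table. Here $Y$ is the zero locus of a very general section of $\CE_0$, and $\rho$ is its Picard number.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
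\begin{tabular}{llllc}
\hline
type & $G$ & $\CE_0$ & $Y$ & $\rho$\\
\hline
(K1) & $\Gr(k,2k+2)$, $k\ge2$ & $S^2\CU^\vee$ & $\OGr(k,2k+2)$ & $2$\\
(K2) & $\Gr(k,2k+3)$, $k\ge2$ & $(S^2\CU^\vee)^{\oplus2}$ & small modification of $\Bl_{2k+3}\PP^{2k}$ & $2k+4$\\
(K3) & $\Gr(k,2k)$, $k\ge3$ & $(\Lambda^2\CU^\vee)^{\oplus2}$ & $(\PP^1)^k$ & $k$\\
(K4) & $\Gr(k,2k)$, $k\ge3$ & $\Lambda^2\CU^\vee\oplus\Lambda^2\CQ$ & $(\PP^1)^k$ & $k$\\
(K5) & $\Gr(k,2k+1)$, $k\ge3$ & $S^2\CU^\vee\oplus\Lambda^2\CU^\vee$ & $(\PP^1)^k$ & $k$\\
(K6) & $\Gr(4,6)$ & $\Lambda^3\CU^\vee$ & $\PP^2\times\PP^2$ & $2$\\
(K7) & $\Gr(5,8)$ & $\Lambda^3\CU^\vee$ & $\Bl_{\nu_2(\PP^2)}\PP^5$ & $2$\\
\hline
(L1) & $\Gr(k,2k+1)$, $k\ge2$ & $S^2\CU^\vee$ & $\OGr(k,2k+1)$ & $1$\\
(L2) & $\Gr(k,2k)$, $k\ge3$ & $S^2\CU^\vee$ & two copies of $\OGr(k-1,2k-1)$ & $1+1$\\
(L3) & $\Gr(k,2k+2)$, $k\ge2$ & $(S^2\CU^\vee)^{\oplus2}$ & hyperelliptic Jacobian & $1$\\
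(L4) & $\Gr(6,10)$ & $\Lambda^3\CU^\vee$ & Debarre--Voisin fourfold & $1$\\
(L5) & $\Gr(k,2k+s+1)$ & $\bigoplus_{i=1}^sS^{e_i}\CU^\vee$ & Fano scheme of a $2k$-fold & $1$\\
\hline
\end{tabular}
\end{center}

\noindent In type (L5) the sequence $(k;e_1,\dots,e_s)$ is one of
\begin{equation}\label{seven}
(2;3),\quad(3;3),\quad(4;3),\quad(2;4),\quad(2;2,3),\quad(2;2,2,2),\quad(3;2,2,2).
\end{equation}

The \emph{core} $\CE_0$ of a reduced bundle $\CE$ is its largest direct summand that appears in the table up to duality, or zero if there is no such summand. It is well defined by Proposition~\ref{core}. We write $Y\supset X$ for the zero locus of the component of the section in $\CE_0$, so that $Y=G$ if $\CE_0=0$.

\begin{theorem}\label{main}
Let $\CE$ be reduced and $d\ge3$. Then the restriction maps
\[
\Pic(Y)\to\Pic(X)\qquad\text{and}\qquad H^i(Y,\ZZ)\to H^i(X,\ZZ),\quad i\le2,
\]
are isomorphisms. In particular, $\Pic(X)=\ZZ\cdot\CO(1)$ if the core is zero. A connected component of a very general $X$ has Picard number greater than $1$ if and only if the core has one of the types {\rm(K1)--(K7)}.
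\end{theorem}

No row of the table can be omitted: in type (L1) the class $\CO(1)$ is divisible by 2, and in all the other types $b_2(Y)>1$. For Fano varieties we get the following list.

\begin{corollary}\label{fano}
The connected Fano varieties of dimension at least $3$ and Picard number greater than $1$ that are zero loci of general sections of globally generated equivariant bundles on Grassmannians are:
\begin{enumerate}
\item the zero loci in $\OGr(k,2k+2)$, $k\ge2$, of $\bigoplus_{i=1}^c\CO(t_i)$ with $c\ge0$, $t_i>0$, $\sum t_i\le k$, and, for $k\ge3$, of $\Lambda^r\CU^\vee\oplus\CO(1)^{\oplus c}$ with $r\in\{2,k-1\}$, $c\in\{0,1\}$;
\item the varieties $Y$ of type {\rm(K2)};
\item $(\PP^1)^k$ for $k\ge3$, and its divisors of multidegree $(1,\dots,1)$ for $k\ge4$;
\item $\PP^2\times\PP^2$ and its divisors of bidegree $(1,1)$ and $(2,2)$;
\item the blowup of $\PP^5$ in the Veronese surface and its half-anticanonical divisors.
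\end{enumerate}
\end{corollary}

The fourfolds (b4), (b9), (d3), (c7) belong to items (1), (2), (3), (5) respectively. For surfaces there are two exceptions that the core does not detect.

\begin{theorem}\label{surfaces}
Let $\CE$ be reduced, $d=2$, and $X$ very general. If $c_1(\CE)<n$, the components of $X$ are del Pezzo surfaces. If $c_1(\CE)\ge n$, then $\rho(X)=\rho(Y)$, except when $\CE$ is, up to duality,
\[
S^2\CU^\vee\oplus\Lambda^4\CQ\ \text{ on }\Gr(2,7)\qquad\text{or}\qquad S^2\CU^\vee\oplus\Lambda^3\CQ\ \text{ on }\Gr(3,7).
\]
In these two cases $\rho(Y)=1$, while $X$ is a {\rm K3} surface with $\rho(X)=8$.
\end{theorem}

Earlier results restrict either the bundle or the dimension and the canonical class. If $\CE$ is a sum of symmetric powers of $\CU^\vee$, then $X$ is the Fano scheme of linear spaces on a complete intersection. In this case a Lefschetz theorem with rational coefficients is due to Debarre and Manivel~\cite{DM}, and the Picard numbers were found by Jiang~\cite{Jiang}, whose theorem we use. Zero loci with trivial canonical class were listed in dimensions $2$, $3$, $4$ by Benedetti~\cite{Ben}, and in dimension $3$, together with their Hodge numbers, by Inoue, Ito and Miura~\cite{IIM}. The description of type (K7) is also a case of a theorem of Hivert~\cite{Hivert} on wonderful compactifications. The individual varieties in the table are thus mostly known (see Section~\ref{section-high}). What is new is that the table is complete and that it controls all the other zero loci.

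Kuznetsov's examples show that Sommese's Lefschetz theorem for ample bundles~\cite{Som} fails for our bundles. In Section~\ref{section-lef} we bound the failure by an explicit function of two integers. The method is the usual passage to a projective bundle \cite[Section~7.1]{Laz}, with the dimensions of the fibers taken into account as in~\cite{GM}. The main step is Section~\ref{section-critical}, where we find all the bundles for which this function is small. For symmetric powers the function and a concavity argument for it appear in~\cite[Section~2]{DM}. Sections~\ref{section-high} and~\ref{section-surfaces} complete the proofs.

Each of the two exceptional K3 surfaces is determined by a quadratic form and a 3-form on a 7-dimensional space. We leave open the following question.

\begin{question}
Are the surfaces in these two families Fourier--Mukai partners, possibly twisted?
\end{question}

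\section{A Lefschetz theorem}\label{section-lef}

\subsection{Equivariant bundles of small rank}

The lists mentioned above assume $\CE$ to be completely reducible. In our range this assumption is unnecessary. We denote by $\Sigma^\alpha$ the Schur functor of a partition $\alpha$.

\begin{lemma}\label{split}
As a vector bundle, $\CE$ is a direct sum of bundles $\Sigma^\alpha\CU^\vee$ and $\Sigma^\beta\CQ$, where $\alpha$ and $\beta$ are partitions with at most $k$ and $l$ rows respectively.
\end{lemma}
\begin{proof}
The fiber $M$ of $\CE$ at $U$ is a module over the stabilizer of $U$. Put $Q=V/U$ and decompose $M$ under a Levi subgroup. Since $\dim M<kl$, each irreducible constituent is trivial under $\SL(U)$ or under $\SL(Q)$. The nilradical $U\otimes Q^\vee$ acts by Levi-equivariant maps between the constituents. If $k=1$ or $l=1$, all the constituents have dimension 1 and these maps vanish. If $k,l\ge2$, a nonzero map must go from $Q(t)$ to $U(t)$, or from $U^\vee(t)$ to $Q^\vee(t)$, for some twist $t$.

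Two different arrows of this kind have a common end only if $k=2$ or $l=2$. They then involve three constituents of total dimension $kl+2$, so they cannot both occur in $M$. Diagonalizing the maps between multiplicity spaces, we see that $M$ is a sum of irreducible modules and of modules $V(t)$ and $V^\vee(t)$. The latter give sums of line bundles. Finally, a globally generated irreducible bundle whose fiber is trivial under $\SL(Q)$ or $\SL(U)$ has the stated form.
\end{proof}

The next lemma goes back to \cite[Lemma~3.2]{Kuchle}; see also \cite[Section~2]{IIM}.

\begin{lemma}\label{reduced}
If $X\ne\varnothing$, then $X$ is the zero locus of a general section of a reduced bundle on a sub-Grassmannian of $G$.
\end{lemma}
\begin{proof}
A summand $\CO$, or a summand $S^2\CU^\vee$ with $k>l$, makes $X$ empty. A section of $\CU^\vee$ cuts out $\Gr(k,n-1)$. If $k>l$, a general section of $\Lambda^2\CU^\vee$ has zeros only for $k=l+1$. Every isotropic $k$-space then contains the kernel $K$ of the 2-form, and the zero locus is that of the induced form on $\Gr(k-1,V/K)$. In both cases one of the tautological bundles acquires a trivial summand on the smaller Grassmannian. So the remaining summands of $\CE$ restrict to bundles as in Lemma~\ref{split}, and restriction of sections is surjective by the Borel--Weil theorem. We conclude by duality and induction on $n$.
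\end{proof}

From now on $\CE$ is reduced. We write
\[
\CE=A(\CU^\vee)\oplus B(\CQ),\qquad a(p)=\dim A(\CC^p),\qquad b(q)=\dim B(\CC^q),\qquad m=l-k,
\]
where $A$ and $B$ are sums of Schur functors of degree at least 2 with at most $k$ and $l$ rows.

\subsection{The stratification by rank}

Let $P=\PP_G(\CE^\vee)$ be the variety of lines in the fibers $A(U)\oplus B(U^\perp)$. It has dimension $2kl-d-1$, and there is a natural map
\[
f\colon P\to\PP(A(V)\oplus B(V^\vee))=\PP(H^0(G,\CE)^\vee).
\]
The \emph{support} of $\xi\in A(V)$ is the smallest subspace $W\subset V$ with $\xi\in A(W)$, and the \emph{rank} of $\xi$ is $\dim W$. The same definitions apply to $B(V^\vee)$. Let $P_{p,q}\subset P$ be the locus of points $(U,[\xi,\xi'])$ where $\xi$ and $\xi'$ have ranks $p$ and $q$, and put $Z_{p,q}=f(P_{p,q})$. When these sets are nonempty we call them, or the pair $(p,q)$, a \emph{stratum}.

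The elements of rank $p$ in $A(\CC^k)$ form an open subset of a vector bundle of rank $a(p)$ over $\Gr(p,k)$. Hence a stratum $P_{p,q}$ is irreducible of codimension $c_A(p)+c_B(q)$, where
\[
c_A(p)=a(k)-a(p)-p(k-p),\qquad c_B(q)=b(l)-b(q)-q(l-q).
\]
The fiber of $f$ over $[\xi,\xi']\in Z_{p,q}$ consists of the subspaces $U$ that contain the support of $\xi$ and are annihilated by the support of $\xi'$. Thus $P_{p,q}=f^{-1}(Z_{p,q})$ is a Grassmann bundle over $Z_{p,q}$ of relative dimension $(k-p)(l-q)$. Put
\begin{align}
\delta(p,q)&=d+c_A(p)+c_B(q)-(k-p)(l-q)\label{delta1}\\
&=p^2-pq+q^2+m(p-q)-a(p)-b(q).\label{delta2}
\end{align}
Then
\begin{equation}\label{defect}
\dim Z_{p,q}+2(k-p)(l-q)=2kl-1-\delta(p,q).
\end{equation}

Our section of $\CE$ defines a hyperplane $H$ in the target of $f$. A superscript $\circ$ will mean that $H$, or its preimage, is removed. The projection $P^\circ\to G\setminus X$ is a bundle of affine spaces, so Lefschetz duality gives
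\begin{equation}\label{duality}
H^j(P^\circ,\ZZ)\cong H^j(G\setminus X,\ZZ)\cong H_{2kl-j}(G,X;\ZZ).
\end{equation}

\begin{lemma}\label{artin}
Let $T\subset f(P)$ be a closed union of strata, and suppose that $\delta\ge\delta_0$ on all the other strata. Then $H^j(P^\circ,f^{-1}(T)^\circ;\ZZ)=0$ for $j\ge2kl-\delta_0$.
\end{lemma}
\begin{proof}
Let $\CF^v$ be the extension by zero of $R^vf_*\ZZ$ from the complement of $T$. The Leray spectral sequence for the relative cohomology has terms $H^u(f(P)^\circ,\CF^v)$. By~\eqref{defect} the support of $\CF^v$ has dimension at most $2kl-1-\delta_0-v$. The variety $f(P)^\circ$ is affine. By Artin's vanishing theorem, a constructible sheaf on it has no cohomology above the dimension of its support \cite[Section~4.1]{Dimca}.
\end{proof}

Now let $\CE=\CE_1\oplus\CE_2$, and let $a_2,b_2$ be the dimension functions of $\CE_2$. We say that a stratum $(p,q)$ \emph{belongs to} $\CE_1$ if $a_2(p)=b_2(q)=0$. In this case $P_{p,q}$ lies in $P_1:=\PP_G(\CE_1^\vee)$. Let $X_1\supset X$ be the zero locus of the component of the section in $\CE_1$.

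\begin{proposition}\label{lefschetz}
If $\delta\ge\delta_0$ on all the strata that do not belong to $\CE_1$, then $H_i(X_1,X;\ZZ)=0$ for $i\le\delta_0$.
\end{proposition}
\begin{proof}
The union $T$ of the strata $Z_{p,q}$ belonging to $\CE_1$ is closed, since $a_2$ and $b_2$ are nondecreasing. Lemma~\ref{artin} gives $H^j(P^\circ,f^{-1}(T)^\circ)=0$ for $j\ge2kl-\delta_0$. By~\eqref{delta2}, replacing $\CE$ with $\CE_1$ increases $\delta$ on every stratum outside $T$. So the same lemma gives $H^{j-1}(P_1^\circ,f^{-1}(T)^\circ)=0$ for these $j$. By the exact sequence of a triple, the group
\[
H^j(P^\circ,P_1^\circ)\cong H^j(G\setminus X,G\setminus X_1)\cong H_{2kl-j}(X_1,X)
\]
vanishes.
\end{proof}

We call a stratum \emph{critical} if $p<k$, $q<l$ and $\delta(p,q)\le2$. By~\eqref{delta1},
\begin{equation}\label{noncritical}
\text{a noncritical stratum has $\delta\ge3$, unless it is open in $P$ and $\delta=d=2$.}
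\end{equation}

\section{Critical strata}\label{section-critical}

Our aim is to show that, apart from a few surfaces, all critical strata belong to the core. The summands of $A$ with $k$ rows and those of $B$ with $l$ rows do not affect the critical strata, by~\eqref{delta2}. \emph{Until Proposition~\ref{core} we assume that there are no such summands.} Then every summand of $A(\CU^\vee)$ has rank at least $k$, and every summand of $B(\CQ)$ has rank at least $l$.

We call $\CE$ \emph{special} if $d=2$ and, up to duality, $\CE$ is
\begin{description}
\item[(S1)] a sum of symmetric powers of $\CU^\vee$, with $k\ge2$, which is not in the table; or
\item[(S2)] $S^2\CU^\vee\oplus\Lambda^{l-1}\CQ$ on $\Gr(2,7)$, $\Gr(3,7)$ or $\Gr(4,8)$, or $S^2\CU^\vee\oplus\Lambda^3\CU^\vee$ on $\Gr(4,8)$.
\end{description}

\subsection{Ranks of Schur functors}

\begin{lemma}\label{schur}
Let $\alpha$ be a partition with $r\ge1$ rows.
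\begin{enumerate}
\item The function $x\mapsto\frac1x\dim\Sigma^\alpha\CC^x$ is convex on positive integers.
\item We have $\dim\Sigma^\alpha\CC^x=\sum_{j\ge r}t_j\binom xj$, where $t_j\ge0$ and $t_r=\dim\Sigma^\alpha\CC^r$. If $\alpha$ is not a column, then $t_{r+1}\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the hook content formula the function is a polynomial with positive leading coefficient, whose roots are real and at most $r-1$. So it is nonnegative and convex for $x\ge r-1$. It also vanishes at $1,\dots,r-1$.

(2) Take $t_j$ to be the number of semistandard tableaux of shape $\alpha$ whose set of entries is exactly $\{1,\dots,j\}$. If $\alpha$ is not a column, move a box from its last row of length at least 2 to a new row. This gives a weight of $\Sigma^\alpha\CC^{r+1}$ with no zero entries. Either it has at least $r+1$ distinct permutations, or it is $(1^{r+1})$. In the latter case $\alpha=(2,1^{r-1})$ and the weight has multiplicity $r$.
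\end{proof}

\begin{lemma}\label{codim}
Let $0<p<k$ with $a(p)>0$, and put $i=k-p$. Then one of the following holds:
\begin{itemize}
\item[(a)] $c_A(p)=\binom i2$, and either $A=\Lambda^2$, or $A=\Lambda^{k-1}$ and $i=1$;
\item[(b)] $c_A(p)=\binom{i+1}2$, and either $A=S^2$, or $A=\Lambda^3$, $k=5$ and $i=2$;
\item[(c)] $c_A(p)>\binom{i+1}2$.
\end{itemize}
\end{lemma}
\begin{proof}
First let $A=\Sigma^\alpha$, where $\alpha$ has $r\le p$ rows. Put $N_\mu=\dim\Sigma^{\alpha/\mu}\CC^p$. Decomposing $\Sigma^\alpha(\CC^p\oplus\CC^i)$ gives
\[
c_A(p)=i\,(N_{(1)}-p)+\binom{i+1}2N_{(2)}+\binom i2N_{(1,1)}+\sum_{|\mu|\ge3}N_\mu\dim\Sigma^\mu\CC^i.
\]
Here $N_{(1)}\ge p$. This is clear if $p=1$, or if removing some box from $\alpha$ gives a partition not of the form $(c^p)$. The only way to get $(c^p)$ is from $\alpha=(c+1,c^{p-1})$ with $c\ge1$, and then we can remove a box from the last row instead.

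The partitions $(1,1)$ and $(2)$ give (a) and (b). Let $\alpha=(1^r)$ with $r\ge3$. If $p>r$, then $N_{(1)}-p=\binom p{r-1}-p\ge2$ and $N_{(1,1)}\ge1$, which gives (c). If $p=r$ and $i=1$, we get (a). If $p=r$ and $i\ge2$, then $c_A(p)\ge\binom r2\binom i2\ge\binom{i+1}2$, with equality throughout exactly for $r=3$, $i=2$.

Now suppose that $|\alpha|\ge3$ and $\alpha$ is not a column, so that $N_{(2)}\ge1$. If $p=1$, then also $N_{(3)}=1$. If $p\ge2$, then $N_{(2)}\ge2$. Indeed, a one-dimensional constituent of $\Sigma^{\alpha/(2)}\CC^p$ forces $\alpha=(c+2,c^{p-1})$ with $c\ge1$, and removing one box from the first row and one from the last gives another constituent. In both cases (c) holds.

If $A$ has several summands, choose one with at most $p$ rows. It contributes at least $\binom i2$ to $c_A(p)$. Any other summand $\Sigma^\beta$ contributes $\dim\Sigma^\beta\CC^k-\dim\Sigma^\beta\CC^p$, and it suffices to show that this exceeds $i$. We use Lemma~\ref{schur}(2). If $\beta$ has one row, the difference is at least $i+\binom k2-\binom p2$. If $\beta$ has $r$ rows with $2\le r<k$, it is at least $\binom kr-\binom pr$. This is at least $k$ for $p<r$, and at least $\binom{k-1}{r-1}\ge k-1>i$ for $p\ge r$.
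\end{proof}

\subsection{Strata with both ranks positive}

\begin{lemma}\label{mixed}
If there is a critical stratum with $p,q>0$, then $\CE$ has type {\rm(K4)} or {\rm(S2)}.
\end{lemma}
\begin{proof}
Put $i=k-p$ and $j=l-q$, and apply Lemma~\ref{codim} to $A$ and to $B$.

Suppose both are in case (a), so that $k,l\ge3$. If $A=B=\Lambda^2$, then $k=l$ because $\CE$ is reduced, and we get (K4). Otherwise we may assume by duality that $B=\Lambda^{l-1}$, $l\ge4$ and $j=1$. Then $\delta=d+\binom i2-i\ge d-1$. If $A=\Lambda^2$, then $l\ge k$ and $d=(k-1)(l-k/2)\ge5$. If $A=\Lambda^{k-1}$ with $k\ge4$, then $d=kl-k-l\ge8$. So the stratum is not critical.

In the remaining cases we use the identity
\[
\binom{i+1}2+\binom j2-ij=\tfrac12(i-j)(i-j+1)\ge0.
\]
It shows that $\delta\le2$ is possible only if $d=2$ and, up to duality, $A$ is in case (b), $B$ is in case (a), and $j\in\{i,i+1\}$.

If $A=\Lambda^3$, $k=5$ and $i=2$, then $B=\Lambda^2$ and $4\le q+j=l\le5$. This gives $d=5l-10-\binom l2\in\{4,5\}$. If $A=S^2$ and $B=\Lambda^2$, then $d=(m-m^2)/2\le0$. So $A=S^2$ and $B=\Lambda^{l-1}$. The condition $d=2$ reads $(k-1)l=\binom{k+1}2+2$, and its solutions with $l\ge k$ are $(k,l)=(2,5),(3,4),(4,4)$.
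\end{proof}

\subsection{Strata with one rank zero}

Put $\varphi(p)=p(p+m)-a(p)$. This equals $\delta(p,0)$ when $(p,0)$ is a stratum, and $\varphi(k)\ge d\ge2$. The function $\varphi(p)/p$ is concave by Lemma~\ref{schur}(1), while $2/p$ is strictly convex. Therefore
\begin{equation}\label{concave}
\text{if $p_0\ge1$ and $\varphi(p_0)\ge2$, then $\varphi(p)\ge3$ for $p_0<p<k$.}
\end{equation}
For $A\ne0$ let $r<k$ be the least number of rows of a summand of $A$, and let $A_0$ be the sum of all the summands with $r$ rows.

\begin{lemma}\label{pure}
If there is a critical stratum $(p,0)$, then either $A_0(\CU^\vee)$ is in the table, or $\CE=A_0(\CU^\vee)$ has type {\rm(S1)}.
\end{lemma}
\begin{proof}
Put $t=\dim A_0(\CC^r)=a(r)$ and $d_0=kl-\dim A_0(\CC^k)\ge d$. Since $p\ge r$, it follows from~\eqref{concave} that
\[
\varphi(r)=r(r+m)-t\le2.
\]
By Lemma~\ref{schur}(2) we have $d_0\le kl-t\binom kr$. This bound drops by $r\binom k{r+1}$ if some summand of $A_0$ is not a column.

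\emph{The case $r=1$.} Here $A_0=\bigoplus_{i=1}^tS^{e_i}$. Put $\varepsilon=\varphi(1)=m+1-t\le2$. Then
\[
d_0=\varepsilon k+(2-w)\binom k2,\qquad w=\sum_iw(e_i),\qquad w(e)=\frac{\dim S^e\CC^k-k}{\binom k2}.
\]
The function $w(e)$ is increasing, with $w(2)=1$, $w(3)=(k+4)/3$ and $w(4)=(k^2+7k+18)/12$.

If $A_0=S^2$, then $\varepsilon=m\ge0$ because $\CE$ is reduced, and we get (L2), (L1) or (K1). Otherwise $w\ge2$, so $\varepsilon\in\{1,2\}$. If $A_0=S^2\oplus S^2$, we get (L3) or (K2). In all the other cases $w\ge\min\{3,(k+4)/3\}$. For $\varepsilon=1$ this leaves only $A_0=S^3$ with $k\in\{2,3\}$, and then $d_0=2$. For $\varepsilon=2$ the inequality $d_0\ge3$ requires either $k\le3$ and $w\le3$, or $k=4$ and $w\le17/6$. This gives the list~\eqref{seven}. Finally, if $d_0=2$, then $\CE=A_0(\CU^\vee)$.

\emph{The case $r=2$.} Here $k\ge3$, $m\le\lfloor t/2\rfloor-1$, and $d_0/k\le k+m-t(k-1)/2$. For $t\ge3$ the last expression decreases with $k$ and is nonpositive at $k=3$. So $t\le2$.

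If $t=2$, then $m\le0$ and $d_0\le k(m+1)$, whence $m=0$. Since $2\binom k3\ge k-1$, all the summands of $A_0$ are columns, and we get (K3). If $t=1$, then $m\le-1$, so $A_0\ne\Lambda^2$ because $\CE$ is reduced. Then $d_0\le\binom k2-2\binom k3\le1$, a contradiction.

\emph{The case $r\ge3$.} Put $j=k-r\ge1$ and $u=r+m$, so that $l=j+u$. We have
\[
\frac1k\binom kr=\frac1j\binom{k-1}{j-1}\ge\frac1j\binom{j+2}{3}=\frac{(j+1)(j+2)}6\ge j.
\]
So $d_0>0$ gives $j+u>tj$, and hence $u\ge t$. Then $3t\le ru\le t+2$, which forces $r=3$ and $t=u=1$. Thus $l=k-2$, the functor $A_0$ is irreducible, and $d_0\le k(k-2)(7-k)/6$. This bound equals $4,5,4$ for $k=4,5,6$ and is nonpositive for larger $k$. It cannot drop by $3\binom k4$, so $A_0=\Lambda^3$. We get (K6), (K7) or (L4).
\end{proof}

\begin{lemma}\label{oneside}
There cannot be critical strata of both forms $(p,0)$ and $(0,q)$.
\end{lemma}
\begin{proof}
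Otherwise Lemma~\ref{pure} and its dual give summands $A_0(\CU^\vee)$ and $B_0(\CQ)$ such that the first, and the image of the second under duality, are in the table. In the table $l\ge k$, except for $\Lambda^3\CU^\vee$, where $l=k-2$. If $k=l$, both summands have type (K3) or (L2), so each has rank greater than $k^2/2$, which is impossible. Otherwise, up to duality, $l=k+2$, $B_0=\Lambda^3$, $k\in\{2,3,4\}$, and $A_0$ is a sum of symmetric powers. For these $k$ we have $kl-\rk\Lambda^3\CQ=4,5,4$, while $\rk A_0(\CU^\vee)\ge3,6,10$. So $d\le1$.
\end{proof}

\subsection{The core}

We now allow all summands again.

\begin{proposition}\label{core}
Every reduced bundle $\CE$ with $d\ge2$ has a core $\CE_0$. If $\CE$ is not special, all its critical strata belong to $\CE_0$.
\end{proposition}
\begin{proof}
Suppose $\CE$ is not special. We first find a summand $\CE_0$, zero or in the table up to duality, to which all the critical strata belong. We may remove the summands of $A$ with $k$ rows and of $B$ with $l$ rows. If there are any, this increases $d$, so the bundle remains nonspecial.

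If there are no critical strata, take $\CE_0=0$. If there is one with $p,q>0$, take $\CE_0=\CE$ by Lemma~\ref{mixed}. Otherwise, by Lemma~\ref{oneside} and duality, all the critical strata have the form $(p,0)$, and $A_0(\CU^\vee)$ is in the table by Lemma~\ref{pure}. If $\varphi(r)=2$, then $(r,0)$ is the only critical stratum by~\eqref{concave}, and we take $\CE_0=A_0(\CU^\vee)$. This leaves three types.

In type (L3) we have $d_0=k<l$, so there is no room for another summand. Take $\CE_0=\CE$.

In type (L1) we have $d_0=\binom k2+k$. If $A$ has a summand with two rows, it is $\Lambda^2$ by Lemma~\ref{schur}(2), and there is no room for a third summand. Then $\CE_0=\CE$ has type (K5). Otherwise $\varphi(2)=3$, the only critical stratum is $(1,0)$ by~\eqref{concave}, and we take $\CE_0=S^2\CU^\vee$.

In type (L2) we have $d_0=\binom k2$, so $A$ has no summand with two rows. A summand with three rows requires $k\ge4$ and $\binom k3\le\binom k2-2$. This forces $k=4$ and $\CE=S^2\CU^\vee\oplus\Lambda^3\CU^\vee$, which is special. So $\varphi(3)=3$, all the critical strata have $p\le2$, and we take $\CE_0=S^2\CU^\vee$.

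Next we show that $\CE_0$ contains every summand $\CF$ of $\CE$ from the table. The bundle $\CF$ has a critical stratum at which the dimension function of each of its irreducible summands is nonzero. Up to duality it is $(1,0)$ for sums of symmetric powers, $(2,0)$ for (K3) and (K5), $(2,2)$ for (K4), and $(3,0)$ for $\Lambda^3\CU^\vee$. By~\eqref{delta2} this stratum is also critical for $\CE$, so it belongs to $\CE_0$. Hence $\CE/\CE_0$ and $\CF$ have no irreducible summand in common, as required.

It remains to consider special bundles. In type (S1) the core is zero. Indeed, a proper summand from the table would give $\varphi(1)\le1$, and then $\CE=S^3\CU^\vee$ by the proof of Lemma~\ref{pure}. In type (S2) the core is zero on $\Gr(2,7)$ and is $S^2\CU^\vee$ in the other cases.
\end{proof}

\section{Varieties of dimension at least 3}\label{section-high}

\subsection{Types (K1)--(K7)}

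Type (K1) is a homogeneous variety with Picard number 2. Araujo and Casagrande~\cite{AC} proved that a variety of type (K2) is a Fano $2k$-fold isomorphic in codimension 1 to the blowup of $\PP^{2k}$ in $2k+3$ points. The descriptions of (K3) and (K7) are in Sections~3 and~4 of~\cite{Kuz15}, and that of (K6) is \cite[Corollary~3.3]{Kuz16}. Two types remain. For (K5) with $k=4$, which is K\"uchle's (d2), compare \cite[Table~1]{IIM}.

\begin{lemma}
The general zero loci of types {\rm(K4)} and {\rm(K5)} are isomorphic to $(\PP^1)^k$.
\end{lemma}
\begin{proof}
Let $\dim V=2k$ and let $\pi\in\Lambda^2V$ be nondegenerate. For a $k$-space $U$, the space $U^\perp$ is isotropic for $\pi$ if and only if $U$ is isotropic for $\pi^{-1}$. This reduces (K4) to (K3).

In type (K5) the section consists of a quadratic form $\kappa$ and a skew form, which we regard as a general element of the Lie algebra of $\SO(\kappa)$. Both are preserved by a maximal torus $\TT\subset\SO(\kappa)$, whose weights on $V$ are $0,\pm\chi_1,\dots,\pm\chi_k$. The fixed points of $\TT$ on $Y$ are the $2^k$ subspaces $U$ obtained by choosing one weight from each pair. At such a point $V/U\cong U^\vee\oplus\CC$, and the normal space of $Y$ in $G$ is $U^\vee\otimes U^\vee$. So the tangent space of $Y$ is isomorphic to $U^\vee$ as a $\TT$-module, and its weights form a basis of the character lattice.

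Each component of $Y$ contains a fixed point. It is therefore a complete toric variety whose maximal cones are coordinate orthants. By completeness all $2^k$ orthants occur. Hence there is only one component, and it has the fan of $(\PP^1)^k$.
\end{proof}

\subsection{Types (L1)--(L5)}

Types (L1) and (L2) are the spinor varieties. In type (L3) the variety $Y$ is the Jacobian of a hyperelliptic curve of genus $k$, by~\cite{Reid}. Type (L4) is a locally complete family of polarized hyper-K\"ahler fourfolds with $b_2=23$, by~\cite{DV}, so its very general member has $\rho=1$. The Picard numbers in types (L3) and (L5) are given by the following result.

\begin{theorem}[Jiang~\cite{Jiang}]\label{jiang}
Let $k\ge2$, and let $\CE$ be a reduced sum of symmetric powers of $\CU^\vee$ with $d\ge2$. Then a very general $X$ has Picard number $1$, unless $\CE$ has type {\rm(K1)}, {\rm(K2)} or {\rm(L2)}.
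\end{theorem}

We also check that type (L5) is needed in the table.

\begin{lemma}
In type {\rm(L5)} let $W\subset\PP(V)$ be the complete intersection of dimension $2k$ defined by the section. Then $b_2(Y)=b_{2k}(W)$. In the order of~\eqref{seven}, this is $23$, $87$, $343$, $184$, $86$, $44$, $74$.
\end{lemma}
\begin{proof}
The stratum $T=Z_{1,0}$ has $\delta=2$, and all the others have $\delta\ge3$. It is a $\PP^{s-1}$-bundle over $\PP(V)$, and $T^\circ$ is a bundle of affine spaces over $\PP(V)\setminus W$. By~\eqref{duality}, Lemma~\ref{artin}, and the Leray spectral sequence over the affine variety $T^\circ$,
\[
H_3(G,Y)\cong H^{2kl-3}(f^{-1}(T)^\circ)\cong H^{n+s-2}(T^\circ)\cong H_{2k+1}(\PP(V),W).
\]
The outer groups have ranks $b_2(Y)-1$ and $b_{2k}(W)-1$. The values follow from the Euler characteristic of $W$.
\end{proof}

\subsection{Arbitrary bundles}

\begin{proof}[Proof of Theorem~\ref{main}]
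By Proposition~\ref{core} and~\eqref{noncritical}, all the strata that do not belong to the core have $\delta\ge3$. Proposition~\ref{lefschetz} gives $H_i(Y,X;\ZZ)=0$ for $i\le3$. So $H^i(Y,\ZZ)\to H^i(X,\ZZ)$ is an isomorphism for $i\le2$. Both varieties are smooth, so by Hodge theory the same holds for $H^i(Y,\CO_Y)\to H^i(X,\CO_X)$. The exponential sequence gives $\Pic(Y)\cong\Pic(X)$. The remaining claims follow from the table.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fano}]
By Lemma~\ref{reduced}, Theorem~\ref{main} and adjunction, we must list the reduced bundles $\CE_0\oplus\CE'$ with $d\ge3$, core $\CE_0$ of type (K1)--(K7), and $c_1(\CE')<n-c_1(\CE_0)$. The right-hand side equals $k+1,1,2,2,1,3,2$ respectively.

Consider a summand $\Sigma^\alpha\CU^\vee$ of rank greater than 1, with $r$ rows. Its first Chern class is $\frac{|\alpha|}k\rk\Sigma^\alpha\CU^\vee\ge|\alpha|\ge2$. If $r=k$, this is at least $k+1$. If $r<k$ and $\alpha$ is not a column, it is at least $\frac{r+1}k\binom{k+1}{r+1}\ge k+1$ by Lemma~\ref{schur}(2). For a column it is $\binom{k-1}{r-1}$, which equals $k-1$ for $r\in\{2,k-1\}$ and exceeds $k$ otherwise. Dually, a summand $\Sigma^\beta\CQ$ of rank greater than 1 has $c_1\ge\max\{2,l-1\}$.

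In type (K1), where $l=k+2$, these bounds give item (1). In type (K6) the condition $d\ge3$ gives $\rk\CE'\le1$. In the other types $\CE'$ is zero or $\CO(1)$, and the latter occurs only for (K3), (K4) and (K7).
\end{proof}

\section{Surfaces}\label{section-surfaces}

In this section $d=2$, homology and cohomology have rational coefficients, and $h=c_1(\CO(1))$.

\subsection{Monodromy}

We use two standard facts. First, in the family of all smooth zero loci of a globally generated bundle on $G$, the monodromy on $H^2$ is semisimple and its invariants are the multiples of $h$. This follows from Deligne's semisimplicity and invariant cycle theorems \cite[Section~4]{Del}, because the universal zero locus is a projective bundle over $G$.

Second, let $K$ be a simple perverse sheaf on a projective space $\PP$. Then the local system formed by the spaces $H^0(\PP\setminus H,K)$, for general hyperplanes $H$, has at most one nonconstant composition factor. Indeed, the Radon transform is an equivalence between the categories of perverse sheaves on $\PP$ and $\PP^\vee$ modulo constant ones (\cite{Bry}, \cite[Chapter~IV]{KW}). This gives the assertion for the cohomology of $H$ with coefficients in the Verdier dual of $K$. The exact sequence of the pair $(\PP,H)$ and duality give it for the complement.

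Let $\CE=\CE_1\oplus\CE_2$, and let $X_1$, $P_1$ and $T$ be as in Proposition~\ref{lefschetz} and its proof. Put
\[
\Van=\Ker\big(H_2(X)\to H_2(X_1)\big)\subset H_2(X)\cong H^2(X).
\]

\begin{lemma}\label{length}
Suppose that all the strata not belonging to $\CE_1$ have $\delta\ge2$, with equality for exactly $\nu$ of them. Then the local system $\Van$ is a sum of at most $\nu$ irreducible ones. Moreover, $\rho(X)-\rho(X_1)$ is the dimension of the space of Hodge classes in $\Van$.
\end{lemma}
\begin{proof}
The map $H_2(X)\to H_2(X_1)$ is onto by Proposition~\ref{lefschetz}. This gives the second claim, because polarizable Hodge structures are semisimple.

Put $N=2kl-3$. Since $H_3(G)=0$, formula~\eqref{duality} identifies $\Van$ with the kernel of $H^N(P^\circ)\to H^N(P_1^\circ)$. By the decomposition theorem~\cite{BBD}, we have $Rf_*\QQ=\bigoplus_tK_t[-j_t]$ with $K_t$ simple perverse sheaves. The sheaves $R^vf_*\QQ$ are constant along the strata, so the support of each $K_t$ is the closure of a stratum $Z_{p,q}$. Taking stalks on this stratum and using~\eqref{defect}, we get $j_t\le2kl-1-\delta(p,q)$. For a given stratum, equality holds for at most one $t$, since the top cohomology of the fiber is one-dimensional.

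By Artin vanishing, the summands with $j_t<N$ do not contribute to $H^N(P^\circ)$. The contribution of the summands supported in $T$ injects into $H^N(f^{-1}(T)^\circ)$. As $f^{-1}(T)\subset P_1$, it meets $\Van$ in zero. Hence $\Van$ embeds into a sum of at most $\nu$ local systems $H^0(f(P)^\circ,K_t)$, and so has at most $\nu$ nonconstant composition factors. It is semisimple, and it has no invariants because $h\notin\Van$.
\end{proof}

Recall that for very general $X$ the Hodge classes in $\Van$ form a monodromy invariant subspace. So an irreducible summand of $\Van$ containing a nonzero holomorphic 2-form contains no nonzero Hodge class.

\begin{proposition}\label{nl}
If $\CE$ is not special and $c_1(\CE)\ge n$, then $\rho(X)=\rho(Y)$ for very general $X$.
\end{proposition}
\begin{proof}
Take $\CE_1$ to be the core. We may assume that $e=\rk\CE_2>0$. By Proposition~\ref{core} and~\eqref{noncritical}, Lemma~\ref{length} applies with $\nu\le1$. It remains to find a nonzero holomorphic form in $\Van\otimes\CC$.

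The Koszul complex
\[
0\to\omega_Y\to\omega_Y\otimes\CE_2\to\dots\to\omega_Y\otimes\det\CE_2\to\omega_X\to0
\]
defines the morphism $\omega_X\to\omega_Y[e]$ that induces the Gysin map $H^0(X,\omega_X)\to H^e(Y,\omega_Y)$. Its composition with $\omega_Y\otimes\det\CE_2\to\omega_X$ is zero. So the restriction to $X$ of any section of $\omega_Y\otimes\det\CE_2=\CO_Y(c_1(\CE)-n)$ lies in $\Van\otimes\CC$. This line bundle is globally generated, so some restriction is nonzero.
\end{proof}

Bundles of type (S1) are covered by Theorem~\ref{jiang}. It remains to study type (S2), where $c_1(\CE)=n$ and the canonical class of $X$ is trivial.

\subsection{The surface in $\Gr(2,7)$}

\begin{proposition}
The zero locus $X$ of a very general section of $S^2\CU^\vee\oplus\Lambda^4\CQ$ on $\Gr(2,7)$ is a {\rm K3} surface with Picard number $8$.
\end{proposition}
\begin{proof}
The strata are $(1,0)$, $(2,0)$, $(0,4)$, $(1,4)$, $(2,4)$, with $\delta=3,7,3,2,2$. Take $\CE_1=0$. By Proposition~\ref{lefschetz} the surface $X$ is connected with $b_1=0$, so it is a K3 surface. By Lemma~\ref{length} its primitive cohomology $\Van$ has at most two irreducible summands. It therefore suffices to find in $\Van$ a local subsystem of rank 7 consisting of Hodge classes.

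Write the section as $(\kappa,\lambda)$. The zero locus of $\lambda$ is the adjoint variety $\Omega$ of the group $\mathbf{G}_2$, see~\cite{Muk}. It has codimension 2 in the variety $\OGr(2,7)$ of lines on the $\mathbf{G}_2$-invariant quadric $\{\kappa_0=0\}$. So $X$ is the transversal intersection of $\Omega$ with the fourfold $F$ of lines on $\{\kappa_0=\kappa=0\}$. This is a Fano fourfold of type (K2), with $b_2(F)=\rho(F)=8$. We will show that $H^2(F)\to H^2(X)$ is injective. The primitive part of its image is then the required subsystem.

The space $H^4(\OGr(2,7))$ is spanned by $h^2$ and $c_2=c_2(\CU)$. Write $[\Omega]=xh^2+yc_2$. The lines through a given point of $\{\kappa_0=0\}$ form a three-dimensional quadric in $\OGr(2,7)$. The class $c_2$ vanishes on this quadric, while $\Omega$ meets it in a line. Hence $x\ne0$.

On $F$ the class $hc_2$ is invariant under the monodromy of the family of all smooth fourfolds of type (K2). By the first fact above and the hard Lefschetz theorem, it is proportional to $h^3$. The class $c_2$ is represented by the surface $J\subset F$ of lines in a hyperplane. This surface has type (L3), so $\rho(J)=1$ for very general choices. If $D\in H^2(F)$ satisfies $Dh^3=0$, then $D|_J$ is algebraic and orthogonal to $h$, so $D|_J=0$. Consequently
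\[
D\cdot D'\cdot[X]=x\,D\cdot D'\cdot h^2\qquad\text{for all }D'\in H^2(F).
\]
By the hard Lefschetz theorem, the primitive part of $H^2(F)$ injects into $H^2(X)$. Its image is orthogonal to $h$, and the claim follows.
\end{proof}

\subsection{The surfaces in $\Gr(4,8)$ and $\Gr(3,7)$}

Let $\widetilde V$ be a nondegenerate quadratic space of dimension 8. Let $Q^6$ be a component of $\OGr(4,\widetilde V)$; it is a six-dimensional quadric, with tautological bundle $\CS$. The ninefold
\[
R=\PP_{Q^6}(\Lambda^3\CS)=\OGr(3,\widetilde V)
\]
is embedded in $\PP(\Lambda^3\widetilde V)$, so $\Lambda^3\CS^\vee$ is ample. A 3-form $\lambda$ on $\widetilde V$ defines a zero locus $X_\lambda\subset Q^6$ and a hyperplane section $R_\lambda\subset R$. If $X_\lambda$ is a smooth surface, then $R_\lambda$ is smooth, and $X_\lambda$ is a K3 surface by adjunction and Sommese's theorem. The odd cohomology of $Q^6$ and $R$ vanishes. So, as in~\eqref{duality}, we have isomorphisms of Hodge structures up to Tate twists
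\begin{equation}\label{cayley}
H^2_{\mathrm{prim}}(X_\lambda)\cong H^9(R\setminus R_\lambda)\cong H^8_{\mathrm{van}}(R_\lambda).
\end{equation}

\begin{proposition}
For the two bundles of type {\rm(S2)} on $\Gr(4,8)$, a very general $X$ is a disjoint union of two {\rm K3} surfaces with Picard number $1$.
\end{proposition}
\begin{proof}
The quadratic form identifies $V$ with $V^\vee$, and $\CQ$ with $\CU^\vee$ on $\OGr(4,V)$. So for both bundles the part of $X$ in either component of $\OGr(4,V)$ is a surface $X_\lambda$ with $\lambda$ very general. The vanishing cohomology of the hyperplane sections of $R$ is irreducible under monodromy, by Lefschetz's classical theorem. We conclude by~\eqref{cayley}.
\end{proof}

\begin{proposition}
The zero locus $X$ of a very general section of $S^2\CU^\vee\oplus\Lambda^3\CQ$ on $\Gr(3,7)$ is a {\rm K3} surface with Picard number $8$.
\end{proposition}
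\begin{proof}
Let $\widetilde V=V\oplus\CC$ be the orthogonal sum, and let $\iota$ be the reflection fixing $V$. The map $S\mapsto S\cap V$ identifies $Q^6$ with $Y=\OGr(3,V)$. The projection to $V\cong V^\vee$ identifies $\CS$ with $\CQ^\vee$. Thus $X=X_\lambda$, where $\lambda$ is pulled back from $V$. In particular $\iota$ acts on $R_\lambda$, and by~\eqref{cayley} on the 21-dimensional space $\Van=H^2_{\mathrm{prim}}(X)$. This action does not depend on the choice of the component $Q^6$, so it commutes with the monodromy. Let $\tau$ be its trace, and let $\eta=\pm1$ be its eigenvalue on $H^{2,0}(X)$.

The ring $H^\bullet(R)$ is the quotient of $\QQ[x_1,x_2,x_3]^{\mathfrak S_3}[x_4]$ by the basic invariants of the Weyl group of type $D_4$. These are three symmetric polynomials in the $x_i^2$, of degrees $2,4,6$, and $x_1x_2x_3x_4$. The reflection changes the sign of $x_4$. Hence
\[
\sum_j\mathsf{Tr}\big(\iota\,|\,H^{2j}(R)\big)z^j=\frac{(1-z^2)(1-z^4)(1-z^6)(1+z^4)}{(1-z)(1-z^2)(1-z^3)(1+z)}=(1+z^2)(1+z^3)(1+z^4).
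\]
By the Lefschetz hyperplane theorem and Poincar\'e duality, the traces of $\iota$ on the spaces $H^{2j}(R_\lambda)$, $0\le j\le8$, with the vanishing cohomology left out, are
\[
1,\ 0,\ 1,\ 1,\ 1,\ 1,\ 1,\ 0,\ 1.
\]

The fixed locus of $\iota$ on $R$ is the six-dimensional quadric $\OGr(3,V)$. Its normal bundle is $\CU^\vee$, and the Pl\"ucker class restricts to twice its hyperplane class. So the fixed locus $\Phi$ of $\iota$ on $R_\lambda$ is a smooth intersection of two quadrics in $\PP^7$, and its Euler characteristic is $0$. The Lefschetz fixed point formula gives $7+\tau=0$. Therefore the invariant and anti-invariant parts $\Van^+$ and $\Van^-$ have dimensions $7$ and $14$.

By the signature theorem for involutions \cite[Proposition~6.15]{AS}, the equivariant signature
\[
\sum_{u,v}(-1)^v\,\mathsf{Tr}\big(\iota\,|\,H^{u,v}(R_\lambda)\big)=3+\tau-4\eta
\]
equals the signature of the self-intersection of $\Phi$ in $R_\lambda$. This self-intersection is the zero locus on $\Phi$ of a general section of $\CU^\vee$, that is, a Pl\"ucker hyperplane section of $\OGr(3,6)=\PP^3\sqcup\PP^3$. It consists of two smooth quadric surfaces and has signature $0$. So $\eta=-1$. Thus $\Van^+$ consists of Hodge classes, and $\Van^-$ contains the holomorphic form.

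Finally, the strata that do not belong to the core $S^2\CU^\vee$ are $(p,3)$ for $p=0,1,2,3$, with $\delta=5,3,2,2$. By Lemma~\ref{length} the local system $\Van^-$ is irreducible. Hence $\rho(X)=1+7$.
\end{proof}

If $c_1(\CE)<n$, then $-K_X$ is ample by adjunction. Together with Proposition~\ref{nl}, Theorem~\ref{jiang} and the last three propositions, this proves Theorem~\ref{surfaces}.

\begin{thebibliography}{99}

\bibitem{AC} C.~Araujo, C.~Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. \textbf{21} (2017).

\bibitem{AS} M.~Atiyah, I.~Singer, \emph{The index of elliptic operators III}, Ann. of Math. \textbf{87} (1968).

\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Ben} V.~Benedetti, \emph{Manifolds of low dimension with trivial canonical bundle in Grassmannians}, Math. Z. \textbf{290} (2018); arXiv:1609.02695.

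\bibitem{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986).

\bibitem{DM} O.~Debarre, L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998); arXiv:alg-geom/9611033.

\bibitem{DV} O.~Debarre, C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. \textbf{649} (2010).

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem{Dimca} A.~Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Hivert} P.~Hivert, \emph{Equations of some wonderful compactifications}, Ann. Inst. Fourier \textbf{61} (2011).

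\bibitem{IIM} D.~Inoue, A.~Ito, M.~Miura, \emph{Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians}, Math. Z. \textbf{292} (2019); arXiv:1607.07821.

\bibitem{Jiang} Z.~Jiang, \emph{A Noether--Lefschetz theorem for varieties of $r$-planes in complete intersections}, Nagoya Math. J. \textbf{206} (2012); arXiv:1010.5210.

\bibitem{KW} R.~Kiehl, R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem{Kuchle} O.~K\"uchle, \emph{On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians}, Math. Z. \textbf{218} (1995).

\bibitem{Kuz15} A.~Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. \textbf{79} (2015).

\bibitem{Kuz16} A.~Kuznetsov, \emph{K\"uchle fivefolds of type c5}, Math. Z. \textbf{284} (2016); arXiv:1603.03161.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

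\bibitem{Muk} S.~Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Natl. Acad. Sci. USA \textbf{86} (1989).

\bibitem{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\bibitem{Som} A.~Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. \textbf{233} (1978).

\end{thebibliography}

\end{document}
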